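# The colored Jones function and the Alexander polynomial of algebraically split links with two components

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Melvin–Morton–Rozansky theorem recovers the Alexander polynomial from the colored Jones function for knots and for algebraically connected links. We treat two-component links of linking number zero. Among such links with non-zero Alexander–Conway function, the colored Jones function determines the Alexander–Conway function up to finitely many possibilities, or up to a constant factor in one degenerate case. It determines it exactly, up to orientation, under a generic condition on the lowest order term. This condition holds whenever the Sato–Levine invariant is non-zero. The proof separates the contributions of $U(1)$-reducible connections to the expansions at both $q=1$ and $q=-1$. We also show that, in contrast to the case of knots, no finite part of the expansion at $q=1$ suffices.

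## 1 Introduction

### 1.1 Motivation

Melvin and Morton [MM] conjectured that the colored Jones function of a knot determines its Alexander polynomial. Bar-Natan and Garoufalidis [BG] proved this. Rozansky [R0, R1, R2] extended the relation to links through the contribution of a $U(1)$-reducible connection to the Reshetikhin integral. The leading term of this contribution is the inverse of the Alexander–Conway function.

The Reshetikhin integrand is not a link invariant, so it remains to be seen whether the contribution can be read off from the colored Jones function. For algebraically connected links this follows from the uniqueness theorem of [R1]. For other links, [R1, R2] attach an auxiliary component, which brings in the colored Jones function of a different link. This leaves a basic question: *does the colored Jones function of every link determine its multivariable Alexander polynomial, up to orientation?*

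When the linking numbers vanish, two difficulties appear. The reducible connections corresponding to different orientations have the same Chern–Simons invariant, so their contributions mix. Irreducible connections with that same invariant may contribute as well.

We address both difficulties for two components, where I know of no earlier result. We do not answer the question in general. Links with more components, and the ambiguities left in Theorem 1.2(1), remain open.

### 1.2 Notations, definitions and basic properties

#### 1.2.1 Quantum and topological notations

Unless stated otherwise, a link has two ordered, oriented, zero-framed components. We set
$$q=e^{\hbar},\qquad [\nu]=\frac{\sinh(\hbar\nu/2)}{\sinh(\hbar/2)} .$$
The colored Jones function $J_L(\lambda,\mu;q)$ is indexed by the dimensions $\lambda,\mu$ of the colors. It equals $[\lambda][\mu]$ for the unlink. Its expansion at $q=1$ lies in $\mathbb Q[\lambda,\mu][[\hbar]]$. We also use the variables
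$$a=\hbar\lambda,\qquad b=\hbar\mu,\qquad c=\hbar\nu .$$

#### 1.2.2 Alexander–Conway function

The Alexander–Conway function $\nabla_L(x,y)\in\mathbb Z[x^{\pm1},y^{\pm1}]$ is invariant under $(x,y)\mapsto(x^{-1},y^{-1})$. Reversing the second component replaces it by $\nabla_L^*(x,y)=-\nabla_L(x,y^{-1})$. Put
$$P(a,b)=\nabla_L(e^{a/2},e^{b/2}),\qquad P^*(a,b)=-P(a,-b).$$
Suppose that the linking number is zero and $\nabla_L\neq0$. By the Torres formula,
$$P=ab\,\bigl(R+\text{terms of higher degree}\bigr),$$
where $R\ne 0$ is a homogeneous polynomial. We call $R$ the *leading form* of $L$ and write $R^*(a,b)=R(a,-b)$. The form $R$ is constant exactly when the Sato–Levine invariant is non-zero.

A dot denotes halving of the arguments, as in $\dot P(a,b)=P(a/2,b/2)$. Define
$$\Phi_1(L)=\frac1P+\frac1{P^*},\qquad \Phi_2(L)=\frac{\dot P}{P}+\frac{\dot P^*}{P^*}.\tag{1.1}$$

#### 1.2.3 Lie superalgebra notations

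The positive root $\alpha$ of $sl_2$ satisfies $(\alpha,\alpha)=2$. The superalgebra $osp(1|2)$ has even part $sl_2$ and one further positive root $\alpha/2$, which is odd. Set $\rho=1$ for $sl_2$ and $\rho=\frac12$ for $osp(1|2)$.

We write $M_\lambda$ for the Verma module of highest weight $\lambda-\rho$, and $V_m$ for the simple module of highest weight $m\in\mathbb Z_{\ge0}$. Highest vectors are even, and $\Pi$ is the parity shift. For $osp(1|2)$ and $m_1\geq m_2$,
$$V_{m_1}\otimes V_{m_2}=\bigoplus_{k=0}^{2m_2}\Pi^kV_{m_1+m_2-k}.\tag{1.2}$$
We also use $gl(1|1)$. It has a single positive root $\gamma$, which is odd.

#### 1.2.4 The Kontsevich integral of a string link

Present $L$ as the closure of a zero-framed string link $T$. We use the following known properties of the Kontsevich integral $Z$.

**(K1)** [BN, LM1] The element $\log Z(T)$ is a series of connected Jacobi diagrams with symmetrized legs. A diagram of degree $j$ with $\ell$ loops has $j+1-\ell$ legs. The part of degree one is the linking number times a strut. For a metric Lie superalgebra $\mathfrak g$, weighting degree $j$ by $\hbar^j$ gives an element
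$$z\in(U\mathfrak g\otimes U\mathfrak g)^{\mathfrak g}[[\hbar]].$$

**(K2)** [Ka, LM1] The invariant of $L$ defined by $Z$ and two $\mathfrak g$-modules is the quantum trace of $e^z$. It is additive in the colors, and tensor products of colors correspond to cabling. For $sl_2$ it equals $J_L$. For $osp(1|2)$ with colors $V_{m_1},V_{m_2}$ we denote it by $J^{os}_L(m_1,m_2)$.

**(K3)** [LM2] Normalize the Casimir tensor of $so_N$ so that it acts on the tensor square of the vector representation as the flip minus the contraction. The resulting invariant of framed links is the Dubrovnik polynomial $D(v^{N-1},v-v^{-1})$, where $v=e^{\hbar/2}$. In each degree this identity is polynomial in $N$. It therefore holds for orthosymplectic vector representations of superdimension $N$.

**(K4)** [Li, Vi] Suppose the linking number is zero. Color the strands by two-dimensional $gl(1|1)$-modules whose highest weights pair with $\gamma$ to give $a/\hbar$ and $b/\hbar$. Let $z_0$ and $z_1$ be the eigenvalues of $z$ on the upper and lower summands of the tensor product. Then
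$$P(a,b)=\frac{e^{z_0}-e^{z_1}}{2\sinh\frac{a+b}2}.$$
The choice of an overall sign convention here plays no role below.

**(K5)** [Ha] String links modulo $C_{N+1}$-equivalence form a group, and $Z$ modulo degree $>N$ factors through this group. For each connected diagram $D$ of degree at least two with its legs on the strands, some string link has $Z=1\pm D+{}$ terms of higher degree.

### 1.3 Results

**Theorem 1.1.** *Let $L$ have linking number zero and $\nabla_L\neq0$. Let $L'$ have the same colored Jones function as $L$, and suppose $\nabla_{L'}\ne0$. Then $L'$ has linking number zero, and*
$$\Phi_1(L')=\Phi_1(L),\qquad \Phi_2(L')=\Phi_2(L).$$

**Theorem 1.2.** *Let $L$ and $L'$ be as in Theorem 1.1.*

1. *If $\nabla_L^*\neq-\nabla_L$, then $\nabla_{L'}$ belongs to a finite set that depends only on $\nabla_L$. If $\nabla_L^*=-\nabla_L$, then $\nabla_{L'}$ is a rational multiple of $\nabla_L$.*
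2. *If $L$ and $L'$ have the same leading form, then $\nabla_{L'}\in\{\nabla_L,\nabla_L^*\}$.*
3. *If the leading form $R$ of $L$ is coprime to $R^*$, then $\nabla_{L'}\in\{\nabla_L,\nabla^*_L\}$.*

*If the Sato–Levine invariant of $L$ is non-zero, then (3) applies, and the hypothesis $\nabla_{L'}\neq0$ holds automatically.*

For a knot, each Taylor coefficient of the Alexander polynomial is determined by finitely many terms of the expansion at $q=1$. This fails here, even when the Sato–Levine invariant is non-zero.

**Theorem 1.3.** *For every $N$ there are links $L,L'$ of linking number zero, with the same non-zero Sato–Levine invariant, such that*
$$J_L(\lambda,\mu;e^\hbar)\equiv J_{L'}(\lambda,\mu;e^\hbar)\pmod{\hbar^{N+1}}\quad\text{for all }\lambda,\mu,$$
*while the coefficients of $a^2b^2$ in their series $P$ have different absolute values.*

Here is the plan of the proofs. In Section 2 we write the expansions at $q=1$ and $q=-1$ as one-dimensional formal integrals, in the manner of the Reshetikhin formula. The two endpoints of the interval represent the two reducible connections, and their leading contributions add up to $\Phi_1$ and $\Phi_2$.

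In Section 3 we show that the value of such an integral determines its endpoint contribution, however degenerate the interior critical points are. The reason is that an interior critical point in one variable never produces a solution with trivial formal monodromy. Theorem 1.2 then reduces to algebra.

Several ingredients come from earlier work. The relation between $osp(1|2)$ and $so_3$ is due to Zhang [Zh], and for link invariants to Blumen [Bl] and Clark [Cl]. Ratios of the type $\dot P/P$ occur for knots in the work of Willetts [Wi]. The oscillator computation of Section 2.3 follows the ideas of [BG, R0]. Formula (2.5) is a form of the string link factorization of [KLW]. The module used in Section 3.1 is a version of the Brieskorn lattice.

## 2 The reducible contribution at $q=1$ and $q=-1$

### 2.1 The expansion at $q=-1$

**Proposition 2.1.** *We have*
$$J^{os}_L(m_1,m_2)=(-1)^{m_1+m_2}J_L(2m_1+1,\,2m_2+1;\,-e^{\hbar/4}).$$
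*The quantum dimension of the $osp(1|2)$-module $V_m$ is $\cosh(\hbar\nu/4)/\cosh(\hbar/8)$, where $\nu=m+\frac12$.*

*Proof.* The vector representation $\Pi V_1$ has superdimension $-1$. Our invariant form differs from that of (K3) by a scalar. Hence a link with any number of components, all colored by $\Pi V_1$, has invariant $D(v^{-2},v-v^{-1})$ with $v=e^{-\hbar/4}$.

Put $w=-v^{-1}$. The invariant becomes $D(w^2,w-w^{-1})$. By (K3) with $N=3$, this is the Jones polynomial with all colors of dimension $3$, evaluated at $q=w$.

The shift $\Pi$ changes the sign of the invariant. By (1.2), the classes $U_m=(-1)^mV_m$ satisfy
$$U_1U_m=U_{m+1}+U_m+U_{m-1}\qquad(m\ge1).$$
This is also the recursion for the odd-dimensional $sl_2$-modules. The first claim now follows by cabling. The same argument for the unknot gives the second. $\square$

Thus the colored Jones function determines $J_L^{os}$.

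### 2.2 Eigenvalues of a string link

Let $\mathfrak g$ be $sl_2$ or $osp(1|2)$. Let $\mathsf F$ be the root vector that generates the negative nilpotent subalgebra, and let $\mathsf v,\mathsf v'$ be the highest vectors of $M_\lambda,M_\mu$. The quotient of $M_\lambda\otimes M_\mu$ by the image of $\mathsf F$ has the basis $\mathsf v\otimes\mathsf F^k\mathsf v'$, $k\ge0$.

For $sl_2$ put $j=k$ and $e=0$. For $osp(1|2)$ write $k=2j+e$ with $e\in\{0,1\}$. The $k$-th basis vector has weight $\nu-\rho$, where
$$\nu=\lambda+\mu-\delta_e-2j,\qquad \delta_e=\rho(2e+1).\tag{2.1}$$
The element $z$ acts on this vector by a scalar. That scalar is also the eigenvalue of $z$ on the corresponding summand of any finite-dimensional quotient $V_{m_1}\otimes V_{m_2}$.

**Proposition 2.2.** *The scalar equals $z_e(\lambda,\mu,\nu)$ for a series $z_e\in\mathbb Q[\lambda,\mu,\nu][[\hbar]]$, and*
$$e^{z_e}=e^{f(a,b,c)/\hbar}\,g_e(a,b,c,\hbar).\tag{2.2}$$
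*Here $g_e$ is a power series with constant term $1$. The power series $f$ comes from the tree diagrams alone, and it is the same for both algebras and both values of $e$. Moreover,*
$$z_e(\lambda,-\mu,\nu)=z_{e'}(\lambda,\mu,\nu),\tag{2.3}$$
*where $e'=0$ for $sl_2$ and $e'=1-e$ for $osp(1|2)$.*

*Proof.* Write each tensor factor of $z$ in PBW order, with the raising operators on the right. In the quotient, powers of $\mathsf F$ move from the first factor to the second at the cost of a sign.

A Cartan generator acts on $\mathsf F^k\mathsf v'$ by a linear function of $(k,\mu)$. For $sl_2$ the raising operator acts with coefficient $k(\mu-k)$. For $osp(1|2)$ the odd raising operator acts with a coefficient proportional to $-j$ if $k=2j$, and to $\mu-\frac12-j$ if $k=2j+1$. The even raising operator is a multiple of its square. So the eigenvalue of each monomial is a polynomial in $(\lambda,\mu,k)$ for each fixed $e$.

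All monomials of $z$ have total weight zero. We may therefore bound the degree of this polynomial by counting $1$ for each even generator and $\frac12$ for each odd generator. A diagram with $N$ legs thus contributes degree at most $N$.

Degree $N$ is reached only by monomials in even generators. The formulas above show that the top degree action of these monomials, written in $\lambda,\mu,\nu$, is that of $sl_2$ for either value of $e$. A tree whose legs are all even has only even internal edges, so it is evaluated in $sl_2$.

By (K1), the coefficient of $\hbar^i$ in $z_e$ consequently has degree at most $i+1$. Its part of degree $i+1$ comes from trees and is common to all cases. This proves (2.2).

When $\mu-\rho\in\mathbb Z_{\geq0}$, the vector $\mathsf F^{\mu/\rho}\mathsf v'$ generates a copy of $M_{-\mu}$ in $M_\mu$, up to parity. For $osp(1|2)$ the exponent $\mu/\rho$ is odd. This gives (2.3) on a Zariski dense set of parameters, and hence identically. $\square$

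For $sl_2$ the algebra $(U\mathfrak g\otimes U\mathfrak g)^{\mathfrak g}$ is generated by the three quadratic Casimir elements. Thus the eigenvalue is even in each of $\lambda,\mu,\nu$. Up to normalization, $f$ is the value of the trees on two vectors $X,Y\in\mathbb R^3$ with $|X|=a$, $|Y|=b$ and $|X+Y|=c$.

### 2.3 The $U(1)$-reducible limit

In this subsection the linking number is zero. We let $\hbar\to0$ with $a,b,k$ fixed, coefficient by coefficient in $a$ and $b$.

**Proposition 2.3.** *There are power series $\theta(a,b)$ and $\omega(a,b)$ such that the eigenvalue of $z$ on the $k$-th vector tends to*
$$\begin{cases}\omega+(j+\frac12)\theta&\text{for }sl_2,\\[2pt] \omega-\dot\omega+(j+\frac12)\theta+(e-\frac12)\dot\theta&\text{for }osp(1|2).\end{cases}\tag{2.4}$$
*They satisfy*
$$P=e^{-\omega}\,\frac{e^{-\theta/2}-e^{\theta/2}}{2\sinh\frac{a+b}2},\tag{2.5}$$
*and*
$$f(a,b,a\pm b)=0,\qquad \partial_cf(a,b,a\pm b)=-\tfrac12\theta(a,\pm b).\tag{2.6}$$

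*Proof.* We treat $sl_2$, $osp(1|2)$ and $gl(1|1)$ together. For a positive root $\gamma$, let $\varepsilon_\gamma=\pm1$ according to whether it is even or odd. Let $a_\gamma/\hbar$ and $b_\gamma/\hbar$ be its pairings with the two highest weights, to leading order. Normalize the root vectors $E_\gamma,F_\gamma$ so that their bracket is dual to $\gamma$.

Multiply each PBW basis vector of a Verma module by $\hbar^{r/2}$, where $r$ is the number of root vectors in it. On the first module we then have
$$\hbar^{1/2}F_\gamma\to y_1,\qquad \hbar^{1/2}E_\gamma\to a_\gamma\,\partial/\partial y_1 .$$
Here $y_1$ is a variable of the same parity as $\gamma$, one for each positive root. Cartan elements multiplied by $\hbar$ tend to scalars. The same holds on the second module, with $y_2$ and $b_\gamma$.

In a diagram with $\ell$ loops, a monomial containing $r$ root vectors is $O(\hbar^{\ell-1+r/2})$. There are no struts. A tree with at least three legs vanishes if all its legs are in the Cartan subalgebra, and $r=1$ is excluded by weight. So only two kinds of terms survive in the limit.

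The first kind consists of one-loop diagrams with all legs in the Cartan subalgebra. Only wheels are non-zero. They give $\sum_{\gamma>0}\varepsilon_\gamma\,\omega(a_\gamma,b_\gamma)$, where $\omega$ is independent of $\mathfrak g$.

The second kind consists of trees with one leg $E_\gamma$ and one leg $F_\gamma$. All their other legs must be attached directly to the path joining these two. They give
$$\sum_{\gamma>0}\ \sum_{i,i'=1}^2H_{ii'}(a_\gamma,b_\gamma)\,\hbar\,\operatorname{sym}\bigl(F^{(i)}_\gamma E^{(i')}_\gamma\bigr),$$
where sym denotes supersymmetrization. The matrix $H(a,b)$ is again independent of $\mathfrak g$.

The limit operator commutes with $y_1+y_2$ and with $a_\gamma\partial_{y_1}+b_\gamma\partial_{y_2}$. Hence $H(a,b)$ annihilates the vector $(a,b)$ on both sides. It is therefore a multiple of $(b,-a)^T(b,-a)$, and the limit of $z$ is
$$\sum_{\gamma>0}\Bigl(\varepsilon_\gamma\,\omega(a_\gamma,b_\gamma)+\theta(a_\gamma,b_\gamma)\bigl(N_\gamma+\tfrac12\varepsilon_\gamma\bigr)\Bigr).\tag{2.7}$$
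Here $\theta$ is independent of $\mathfrak g$. The operator $N_\gamma$ counts the degree in $b_\gamma y_1-a_\gamma y_2$, with $y_1+y_2$ as the complementary variable.

The variables $y_1+y_2$ account for the descendants of the highest vectors in the tensor product. Comparing traces on successive weight spaces shows that the $k$-th eigenvalue tends to (2.7) with the following occupation numbers:

- $N_\alpha=j$ for $sl_2$;
- $(N_\alpha,N_{\alpha/2})=(j,e)$ for $osp(1|2)$;
- $N_\gamma=k\in\{0,1\}$ for $gl(1|1)$.

The first two cases give (2.4). The third, together with (K4), gives (2.5).

Finally, substitute $c=a+b-\hbar(2j+1)$ in (2.2) and compare with (2.4). This yields (2.6) with the upper sign. The lower sign follows from (2.3). $\square$

### 2.4 Summation over the intermediate color

Let $G_e$ be $(-1)^ee^{z_e}$ times the quantum dimension, regarded as a function of $\nu$. Put $\partial=\partial/\partial\nu$ and
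$$\psi_\delta(y)=\frac{y\,e^{-\delta y}}{1-e^{-2y}}\in\mathbb Q[[y]].$$
Every polynomial $G$ satisfies $\int_{y-2}^{y}\psi_\delta(\partial)G\,d\nu=G(y-\delta)$. Apply this to the quantum traces in (K2), at each order in $\hbar$. With $\lambda=m_1+\rho$ and $\mu=m_2+\rho$, we obtain
$$J_L=\int_{\lambda-\mu}^{\lambda+\mu}\psi_1(\partial)G_0\,d\nu ,\tag{2.8}$$
$$J^{os}_L=\int_{\lambda-\mu-1}^{\lambda+\mu}\psi_{1/2}(\partial)G_0\,d\nu+\int_{\lambda-\mu+1}^{\lambda+\mu}\psi_{3/2}(\partial)G_1\,d\nu .\tag{2.9}$$
These hold for $m_1\ge m_2$, and hence as identities in $\mathbb Q[\lambda,\mu][[\hbar]]$.

For any power series $\psi$,
$$\psi(\partial)\bigl(e^{f/\hbar}g\bigr)=e^{f/\hbar}\,\psi(\partial_cf+\hbar\partial_c)\,g.\tag{2.10}$$
The right side converges in $\mathbb Q[[a,b,c,\hbar]]$, because $\partial_cf$ has no constant term. So the integrands keep the form (2.2), apart from the condition on the constant term and a factor $\hbar^{-1}$ in the $sl_2$ case.

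## 3 Recovering the Alexander–Conway function

### 3.1 Formal integrals and their endpoint series

Let $d$ be the order of vanishing of $f$, with $d=\infty$ if $f=0$. When $d$ is finite, we substitute
$$a=s,\qquad b=\tau s,\qquad c=s(1+\tau u),\qquad \hbar=s^d\eta,\qquad F=f/s^d .\tag{3.1}$$
The interval $\lambda-\mu\le\nu\le\lambda+\mu$ becomes $-1\le u\le1$. Set
$$K=\mathbb Q(\tau)((s)),\qquad \mathcal T=\mathbb Q(\tau)[\eta][[s]][s^{-1}],\qquad \mathcal R=\mathbb Q(\tau)[u,\eta][[s]][s^{-1}] .$$
For $g\in\mathcal R$ define
$$I_F(g)=\sum_{i\ge0}\frac{\eta^{-i}}{i!}\int_{-1}^1F^ig\,du\ \in\ \mathbb Q(\tau)((\eta^{-1}))[[s]][s^{-1}].$$
The substitution (3.1) only relabels the monomials of a double series in $s$ and $\hbar$. Thus (2.8) becomes
$$J_L=b\,\hbar^{-2}I_F(g),\qquad\text{where } e^{f/\hbar}g=\hbar\,\psi_1(\partial)G_0 .\tag{3.2}$$

**Lemma 3.1.** *The colored Jones function determines $d$. The linking number is non-zero exactly when $d=2$. If it is zero, then $d\geq4$, with equality exactly when the coefficient of $ab$ in $P$ is non-zero.*

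*Proof.* Suppose two links have the same colored Jones function and different values of $d$. Use the smaller value in (3.1) for both links. The term of lowest order in $s$ in $I_F(g)$ is
$$\frac s2\int_{-1}^1(1+\tau u)\,e^{F_0/\eta}\,du,\qquad F_0=F|_{s=0}.$$
Its coefficient of $\eta^{-2}$ is a multiple of $\int(1+\tau u)F_0^2\,du$. Taking $0<\tau<1$ shows that this vanishes only if $F_0=0$. But $F_0=0$ for exactly one of the two links, a contradiction.

The quadratic part of $f$ comes from the strut. With two colors, trees with three legs vanish. The only tree with four legs gives a multiple of $|X\times Y|^2$, that is, a quartic part
$$M(a^2b^2-p^2),\qquad p=\tfrac12(c^2-a^2-b^2).$$
If the linking number is zero, (2.5) and (2.6) then give $P=-4Mab+\cdots$. $\square$

Call $F\in\mathbb Q(\tau)[u][[s]]$ *admissible* if
$$F(\pm1)=0,\qquad F'(\pm1)\neq0,\qquad F_0\neq0,$$
where the prime denotes $\partial_u$. By (2.5) and (2.6), a link with linking number zero and $\nabla_L\ne0$ has an admissible $F$. We do not require $F_0'(\pm1)\neq0$.

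For admissible $F$, the operator $\mathcal L=F'+\eta\partial_u$ is invertible on $K[[u\mp1]][[\eta]]$. Define the *endpoint series*
$$A_F(g)=\eta\,(\mathcal L^{-1}g)\big|_{u=1}-\eta\,(\mathcal L^{-1}g)\big|_{u=-1}\ \in\ K[[\eta]] .$$
Both $I_F$ and $A_F$ are $\mathcal T$-linear. For $h\in\mathcal R$ we have
$$I_F(\mathcal Lh)=\eta\bigl(h(1)-h(-1)\bigr)=A_F(\mathcal Lh)\in\mathcal T.\tag{3.3}$$

**Proposition 3.2.** *Let $F$ and $\tilde F$ be admissible. If $I_F(g)=I_{\tilde F}(\tilde g)$, then $A_F(g)=A_{\tilde F}(\tilde g)$.*

*Proof.* Put $\mathcal D=\eta^2\partial_\eta-F$. Then $\mathcal D\mathcal L=\mathcal L(\mathcal D+\eta)$. Since $F(\pm1)=0$, both $I_F$ and $A_F$ intertwine $\mathcal D$ with $\eta^2\partial_\eta$. The operator $\mathcal D$ also acts on the quotient $\mathcal M=\mathcal R/\mathcal L\mathcal R$. We first describe this quotient.

Let $r=\deg F_0'$. It is positive, because $F_0\neq0$ vanishes at $\pm1$. Modulo $s$, the operator $\mathcal L$ raises the degree in $u$ by exactly $r$, with an invertible leading coefficient. Successive approximation in $s$ shows that $\mathcal M$ is free over $\mathcal T$ with basis $1,u,\dots,u^{r-1}$.

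By Weierstrass preparation, $F'$ is a unit times a monic polynomial $W\in\mathbb Q(\tau)[[s]][u]$ of degree $r$. Let $K'$ be a splitting field of $W$ over $K$. The roots of $W$ are integral over $\mathbb Q(\tau)[[s]]$, so elements of $\mathcal R$ have Taylor expansions at them.

At a root $u_0$, choose a formal coordinate $\zeta$ in which $F=F(u_0)+\kappa\zeta^m$, with $m\ge2$. Regard $g$ as the form $g\,du$, so that $\mathcal Lh$ becomes $h\,dF+\eta\,dh$. The local quotient
$$\mathcal M_{u_0}=K'[[\zeta]][[\eta]]\,d\zeta\,\big/\,\{h\,dF+\eta\,dh\}$$
is free over $K'[[\eta]]$ with basis $\zeta^{i-1}d\zeta$, $1\le i\le m-1$. Taking $h=\zeta^i$ gives
$$\mathcal D(\zeta^{i-1}d\zeta)=\Bigl(-F(u_0)+\frac im\,\eta\Bigr)\zeta^{i-1}d\zeta .\tag{3.4}$$

Consider the map $\mathcal M\otimes_{\mathcal T}K'[[\eta]]\to\bigoplus_{u_0}\mathcal M_{u_0}$. Modulo $\eta$ it is the Chinese remainder isomorphism for $K'[u]/(W)$. Both sides are free, so the map is an isomorphism.

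Hence $\mathcal M\otimes K'((\eta))$ is a direct sum of the rank one differential modules (3.4). None of them is trivial. Indeed, a non-zero Laurent series $y$ with $\eta^2\partial_\eta y=(-F(u_0)+\frac im\eta)y$ would force $F(u_0)=0$ and $i/m\in\mathbb Z$. The same description applies to the module $\tilde{\mathcal M}$ built from $\tilde F$.

Now let $\mathcal N\subset\mathcal R\oplus\mathcal R$ consist of all pairs $(g,\tilde g)$ with $I_F(g)=I_{\tilde F}(\tilde g)$. It is a $\mathcal T$-submodule, stable under $\mathcal D\oplus\tilde{\mathcal D}$. By (3.3), the map
$$(g,\tilde g)\mapsto A_F(g)-A_{\tilde F}(\tilde g)$$
vanishes on those elements of $\mathcal N$ whose image in $\mathcal M\oplus\tilde{\mathcal M}$ is zero. So it descends to the image of $\mathcal N$.

The domain $\mathcal T$ embeds in the field $K'((\eta))$, so extension of scalars to this field is exact. We obtain a morphism from a differential submodule of $(\mathcal M\oplus\tilde{\mathcal M})\otimes K'((\eta))$ to the trivial module. The ambient module is semisimple and has no trivial summand. The morphism is therefore zero. $\square$

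**Proposition 3.3.** *Let $L$ have linking number zero and $\nabla_L\neq0$. The endpoint series of $J_L$ has leading term $\hbar^{-1}\Phi_1(L)$. The endpoint series of $J^{os}_L$ has leading term $\frac12\Phi_2(L)$.*

*Proof.* For $J_L$ the endpoint series means $b\hbar^{-2}A_F(g)$, with $g$ as in (3.2).

For $J_L^{os}$, move both lower limits in (2.9) to $\lambda-\mu$. This adds the values of
$$\frac{1-e^{-\partial}}{\partial}\,\psi_{1/2}(\partial)G_0\qquad\text{and}\qquad \frac{1-e^{\partial}}{\partial}\,\psi_{3/2}(\partial)G_1$$
at $\nu=\lambda-\mu$. By (2.6) and (2.10) their sum is a power series $B(a,b,\hbar)$. Formula (3.3), with $h$ linear in $u$, absorbs $B$ into the integrand. Thus $J^{os}_L=b\hbar^{-1}I_F(g^{os})$ for some $g^{os}\in\mathcal R$, and its endpoint series is $b\hbar^{-1}A_F(g^{os})$.

In both cases the endpoint series is obtained by applying $\partial^{-1}$ to the integrand, evaluating at $\nu=\lambda\pm\mu$, and adding $B$ if it is present. Here $\partial^{-1}$ acts on $e^{f/\hbar}g$ as $(\partial_cf+\hbar\partial_c)^{-1}$ acts on $g$. The upper endpoint contributes
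$$S(\lambda,\mu)=\sum_e\frac{e^{-\delta_e\partial}}{1-e^{-2\partial}}\,G_e\Big|_{\nu=\lambda+\mu}.$$
For $sl_2$, the symmetry (2.3) shows that the lower endpoint contributes $-S(\lambda,-\mu)$. For $osp(1|2)$, the lower endpoint together with $B$ contributes
$$-\partial^{-1}\bigl(\psi_{3/2}(\partial)G_0+\psi_{1/2}(\partial)G_1\bigr)\big|_{\nu=\lambda-\mu}.$$
This equals $S(\lambda,-\mu)$, because $G_e(\lambda,\mu,\nu)=-G_{1-e}(\lambda,-\mu,\nu)$.

To leading order in $\hbar$, the operator $\partial$ acts at the upper endpoint as multiplication by $-\theta/2$. By (2.4) and (2.5), for $sl_2$ we get
$$\hbar S\to 2\sinh\tfrac{a+b}2\cdot\frac{e^{\omega+\theta/2}}{1-e^{\theta}}=\frac1P .$$
For $osp(1|2)$, using the quantum dimension from Proposition 2.1, we get
$$S\to\cosh\tfrac{a+b}4\cdot e^{\omega-\dot\omega}\,\frac{e^{-\dot\theta/2}-e^{\dot\theta/2}}{e^{-\theta/2}-e^{\theta/2}}=\frac{\dot P}{2P}.$$
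Adding the contributions of the two endpoints gives (1.1). $\square$

### 3.2 Uniqueness arguments

In this subsection $L$ and $L'$ have linking number zero, non-zero Alexander–Conway functions, and the same $\Phi_1$ and $\Phi_2$. We denote the series $P$ of $L'$ by $Q$.

**Proposition 3.4.** *Claim (1) of Theorem 1.2 holds for $L$ and $L'$.*

*Proof.* Put $U=\nabla_L\nabla_L^*$ and $V=\nabla_L+\nabla_L^*$. Suppose first that $V\neq0$, and put $D=V\nabla_{L'}-U$. The equality of the functions $\Phi_1$ is equivalent to
$$(V\nabla_{L'}-U)(V\nabla_{L'}^*-U)=U^2,$$
that is, to
$$D(x,y)\,D(x,y^{-1})=U^2.\tag{3.5}$$
Up to units, $U^2$ has finitely many divisors in $\mathbb Q[x^{\pm1},y^{\pm1}]$. The symmetry $D(x^{-1},y^{-1})=D(x,y)$ fixes the monomial part of the unit. Equation (3.5) fixes its constant up to sign. So there are finitely many possibilities for $D$, and hence for $\nabla_{L'}$.

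If $V=0$, then $P^*=-P$ and $Q^*=-Q$. The equality of the functions $\Phi_2$ gives $\dot P/P=\dot Q/Q$. Hence the rational function $\nabla_{L'}/\nabla_L$ is invariant under $(x,y)\mapsto(x^2,y^2)$. Comparing degrees in each variable shows that it is constant. $\square$

**Proposition 3.5.** *Claims (2) and (3) of Theorem 1.2 hold for $L$ and $L'$.*

*Proof.* Put $a=s$ and $b=\tau s$. For $y\in K$ write $y_2(s)=y(2s)$. If $y\neq0$, then $y_2/y$ has constant term $2^{\operatorname{ord}y}$.

Let $n=\operatorname{ord}P$, and let $\Phi$ be $\Phi_2$ evaluated at $2s$. The constant term of $\Phi$ is $2^{1-n}$. In particular, $\operatorname{ord}Q=n$.

Set
$$\sigma=\Phi_1,\qquad \xi=\frac1P-\frac1{P^*},\qquad \xi'=\frac1Q-\frac1{Q^*}.$$
By (1.1),
$$\Phi\,(\sigma^2-\xi^2)=2(\sigma_2\sigma-\xi_2\xi),$$
and the same equation holds with $\xi'$ in place of $\xi$. Subtract the two equations and put $y=\xi+\xi'$, $w=\xi-\xi'$. The result is
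$$\Phi\,yw=y_2w+w_2y.$$

Suppose $yw\neq0$. Dividing by $yw$ and taking constant terms gives
$$2^{1-n}=2^{\operatorname{ord}y}+2^{\operatorname{ord}w}.$$
This forces $\operatorname{ord}y=\operatorname{ord}w=-n$. If the leading forms agree, however, then $\operatorname{ord}w>-n$. In that case $\xi'=\pm\xi$, so $Q\in\{P,P^*\}$. This proves (2).

For (3), let $R'$ be the leading form of $L'$. It has the same degree as $R$. The lowest order terms of $\Phi_1$ give
$$\frac{R+R^*}{RR^*}=\frac{R'+R'^*}{R'R'^*}.$$
Since $R$ and $R^*$ are coprime, the left side is non-zero and in lowest terms. So for some $t\in\mathbb Q^\times$,
$$R'+R'^*=t(R+R^*),\qquad R'R'^*=t\,RR^* .$$
Coprimality also gives $R(a,0)\neq0$. At $b=0$ the two equations read $R'=tR$ and $R'^2=tR^2$, so $t=1$. Hence $R'\in\{R,R^*\}$. After reversing a component of $L'$ if necessary, we can apply (2). $\square$

### 3.3 Final proofs

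*Proof of Theorem 1.1.* By Lemma 3.1, $L'$ has linking number zero and the same $d$ as $L$. Both links therefore have admissible potentials for the same substitution (3.1). Their series $J$ agree by hypothesis, and their series $J^{os}$ agree by Proposition 2.1. By Proposition 3.2 the corresponding endpoint series agree. Proposition 3.3 identifies their leading terms. $\square$

*Proof of Theorem 1.2.* Claims (1)–(3) follow from Theorem 1.1 and Propositions 3.4 and 3.5. If the Sato–Levine invariant of $L$ is non-zero, then $R$ is a non-zero constant and $d=4$. By Lemma 3.1, every link $L'$ with the same colored Jones function then has linking number zero and $\nabla_{L'}\neq0$. $\square$

*Proof of Theorem 1.3.* We work with $sl_2$ and assume $N\geq5$. We first determine enough of the eigenvalue series that string links realize. We then construct two such series with the same closure.

Fix $i\ge2$. The connected diagrams of degree $i$ span a space containing every polynomial in $\lambda^2,\mu^2,\nu^2$ that has degree at most $i$ in $\lambda,\mu,\nu$ and vanishes at $(1,1,1)$. To see this, identify $sl_2$ with $\mathbb C^3$ under the cross product. Then
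$$\operatorname{ad}_X\operatorname{ad}_Y\operatorname{ad}_X=-(X\cdot Y)\operatorname{ad}_X,\qquad \operatorname{tr}(\operatorname{ad}_X\operatorname{ad}_Y)=-2\,X\cdot Y,$$
$$\operatorname{tr}(\operatorname{ad}_X^2\operatorname{ad}_Y^2)=|X|^2|Y|^2+(X\cdot Y)^2 .$$
These identities, also used with $X=Y$, show that the top symbols of wheels span all non-constant monomials in $|X|^2$, $|Y|^2$ and $X\cdot Y$. Inserting a bubble raises the degree of a diagram by one and multiplies its value by a non-zero constant. Every connected diagram acts by zero on the trivial representations. The assertion follows by induction on the degree of the polynomial. For $i=3$, the tree with four legs supplies in addition the top symbol $|X\times Y|^2$.

The eigenvalue series $z_0$ is additive under stacking of string links. By (K5), its values modulo $\hbar^{N+1}$ on string links of linking number zero form a subgroup. This subgroup spans over $\mathbb Q$ the space given by the connected diagrams of degrees $2,\dots,N$.

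Define an invertible operator on $\mathbb Q[\lambda^2,\mu^2,\nu^2][[\hbar]]$ by
$$\mathcal KG=\frac1\nu\,\frac{\partial}{\sinh\partial}\bigl([\nu]G\bigr).$$
With $p=\frac12(c^2-a^2-b^2)$, formula (2.8) becomes
$$J_L=\frac1{2\hbar^2}\int_{-ab}^{ab}\mathcal K(e^{z_0})\,dp .\tag{3.6}$$
For a positive integer $M$, put $f=M(a^2b^2-p^2)$ and
$$G=\mathcal K^{-1}\bigl(e^{f/\hbar}\,\mathcal K1\bigr),\qquad G'=\mathcal K^{-1}\bigl(e^{f/\hbar}(\mathcal K1+Mp)\bigr).$$
The function $p\,e^{f/\hbar}$ is odd in $p$, so $G$ and $G'$ give the same integral (3.6). At $\lambda=\mu=1$ this integral is the value at $(1,1,1)$. Hence $G(1,1,1)=G'(1,1,1)$. Divide both $G$ and $G'$ by this series in $\hbar$, whose constant term is $1$.

By (2.10), both series have the form (2.2) with the chosen $f$. Their logarithms therefore lie, modulo $\hbar^{N+1}$, in the space spanned above. These logarithms are polynomials in $M$ that vanish at $M=0$. For sufficiently divisible $M$, both are consequently realized modulo $\hbar^{N+1}$ by string links of linking number zero. The closures $L$ and $L'$ have the same colored Jones function modulo $\hbar^{N+1}$.

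It remains to compute their series $P$ and $Q$. Proposition 2.3 and (2.10) give
$$\frac1P=\frac{c}{2\,\partial_cf}\;e^{-f/\hbar}\,\mathcal K(e^{z_0})\Big|_{c=a+b,\ \hbar=0}.$$
The terms of $P$ up to degree four depend only on $z_0$ modulo $\hbar^6$. At $c=a+b$ and $\hbar=0$ we have
$$p=ab,\qquad \partial_cf=-2Mab(a+b),\qquad \mathcal K1=1+\frac{(a+b)^2}{24}+\cdots .$$
Therefore, up to degree four,
$$P=-4Mab\Bigl(1-\frac{(a+b)^2}{24}\Bigr),\qquad Q=-4Mab\Bigl(1-\frac{(a+b)^2}{24}-Mab\Bigr).$$
Both coefficients of $ab$ equal $-4M$. The coefficients of $a^2b^2$ are $M/3$ and $M/3+4M^2$. $\square$

**Remark 3.6.** When $\nabla_L^*=-\nabla_L$, multiplying $\nabla_L$ by a constant changes neither $\Phi_1$ nor $\Phi_2$. Removing that ambiguity would need information beyond the two leading endpoint terms. With three or more components the integral has higher dimension. Interior critical points can then have trivial formal monodromy, and the proof of Proposition 3.2 no longer applies.
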